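\documentclass[aps,onecolumn,amsmath,amssymb,nofootinbib]{revtex4}
\usepackage{bm}
\newcommand{\cR}{{\cal R}}
\newcommand{\cY}{{\cal Y}}
\newcommand{\cA}{{\cal A}}

\begin{document}

\title{Narrow radial excitations of fully heavy tetraquarks $QQ\bar Q\bar Q$ in the untruncated quark model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Motivated by the family of all-charm structures seen by the CMS Collaboration, we ask whether radial excitations of $QQ\bar Q\bar Q$ survive when all partial waves, color mixing and every fall-apart channel are retained. We prove that they do at high excitation. In the extended relativized quark model with quark mass $m$ and string tension $b$, the $S$-wave $0^{++}$, $1^{+-}$ and $2^{++}$ diquark--antidiquark levels with $1\ll n\ll(m^2/b)^{2/5}$ are much narrower than their spacing. With nonrelativistic kinematics the tower is infinite. Its masses follow the Airy zeros, and its initial decay rates fall as $(\ln n)^2/n$, with a coefficient fixed by two moments of the diquark wave function. The results are asymptotic and do not give numerical widths for the observed states.
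\end{abstract}

\maketitle

\section{Introduction}

The fully charmed tetraquark candidate $X(6900)$ was found by the LHCb Collaboration in 2020~\cite{LHCb} and confirmed by ATLAS and CMS~\cite{ATLAS,CMS1}. CMS has since resolved three interfering structures in the $J/\psi J/\psi$ spectrum~\cite{CMS3}, with central values
\begin{equation}
M=6593,\ 6847,\ 7173~{\rm MeV},\qquad \Gamma=446,\ 135,\ 73~{\rm MeV}.
\end{equation}
An angular analysis favors $J^{PC}=2^{++}$~\cite{CMS2}. CMS interprets them as radial excitations of a pair of spin-1 diquarks, and points out that the widths decrease along the family.

Most quark-model masses for such states rest on a bound-state approximation. L\"u, Chen and Dong~\cite{LCD} solved the extended relativized quark model with $S$ waves in the three diquark--antidiquark Jacobi coordinates. They obtained ground states at $6435$--$6543$ MeV and assigned $X(6900)$ to the first radial excitation. Radial towers also appear in nonrelativistic four-body calculations~\cite{WMOZ,LLZZ} and in models with pointlike or finite-size diquarks~\cite{Zhu,Maiani,Yang}. These levels are discrete by construction, because the model space does not contain two separated quarkonia. It has been suggested that the higher ones may be broad~\cite{LLZZ}. It has also been argued that a rapid separation of the diquarks~\cite{BHL}, or their small overlap~\cite{CMS3}, hinders the decay.

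Calculations that keep the meson--meson channels use complex scaling~\cite{WMO,Wu,Meng,Zheng}. They find candidates for $X(6900)$ and for a state near 7.2 GeV, while Ref.~\cite{Meng} finds no pole between 6.2 and 6.8 GeV. Only the lower part of the spectrum is within reach, and the higher poles are sensitive to the basis~\cite{Zheng}. To our knowledge, it has not been established whether the complete four-body problem has a radial tower at all, or how its decay rates depend on $n$.

In the present work we address both questions analytically, with no truncation of the Hilbert space. The two diquarks cross each other once per period, and at high excitation they cross too quickly to be disturbed much. We make this precise with the multiplier method of Morawetz~\cite{Morawetz}, in the form given by Perthame and Vega~\cite{PV} with the norms of Agmon and H\"ormander~\cite{AH}. Narrowness is understood as spectral concentration~\cite{Kato}. These tools are standard, and the estimates needed for the confining four-quark Hamiltonian are derived below.

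Section~\ref{model} defines the model and the states. Section~\ref{results} contains the results, their proofs and a discussion. A summary closes the paper.

\section{Extended relativized quark model}\label{model}

For four equal masses, the Hamiltonian of Refs.~\cite{LCD,LCD2,GI} in the center-of-mass frame is
\begin{equation}
H_{\rm R}=\sum_{i=1}^4(p_i^2+m^2)^{1/2}+\sum_{i<j}c_{ij}\Big[V_c+\beta_{ij}^{1/2}G\beta_{ij}^{1/2}
+\bm S_i\cdot\bm S_j\,\delta_{ij}^{1/2+\epsilon_c}V_s\,\delta_{ij}^{1/2+\epsilon_c}\Big],
\end{equation}
where $c_{ij}=-\frac34\bm F_i\cdot\bm F_j$ is the color factor. The potentials depend on $s=r_{ij}$. The confining term $V_c$ is $bs+c_0$ convolved with $(\sigma^2/\pi)^{3/2}e^{-\sigma^2s^2}$, and
\begin{equation}
G=-\frac43\sum_{k=1}^3\alpha_k\frac{{\rm erf}(\tau_ks)}{s},\qquad V_s=\frac{2\nabla^2G}{3m^2},\qquad
\beta_{ij}=1+\frac{p_{ij}^2}{p_{ij}^2+m^2},\qquad \delta_{ij}=\frac{m^2}{p_{ij}^2+m^2}.
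\end{equation}
Here $\sigma^2=\sigma_0^2+s_0^2m^2$, $\tau_k^{-2}=\gamma_k^{-2}+\sigma^{-2}$, $\epsilon_c=-0.168$, and $p_{ij}$ is the momentum in the pair rest frame. We keep all parameters at the values of Ref.~\cite{GI}, except that $m$ may be any mass not below $m_c$. We also study the nonrelativistic Hamiltonian $H$, in which the square roots become $m+p_i^2/2m$ and $\beta_{ij}=\delta_{ij}=1$. Its central potential is $V=V_c+G$.

Lengths are measured in units of $(mb)^{-1/3}$ and energies in units of $(b^2/m)^{1/3}$. The rest energy of a quark is then
\begin{equation}
\mu=(m^2/b)^{2/3}.
\end{equation}
Since $\sum c_{ij}=2$, we can subtract $4m+2V(0)$ from both Hamiltonians and set $V(0)=0$. With a constant $\Lambda$ independent of $m$,
\begin{equation}\label{pot}
\Lambda^{-1}\min(s,1)\le V'(s)\le\Lambda,\qquad |\partial^2V|\le\frac{\Lambda}{s},\qquad
|V_s|+|\partial V_s|+|\partial^2V_s|\le\frac{\Lambda}{(1+s)^3},
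\end{equation}
where $\partial$ denotes Cartesian derivatives. Indeed, $V'/b$ and $s\,\partial^2V/b$ are unchanged by the rescaling, the rescaled $\sigma$ is bounded below, and $V_s$ becomes a multiple of $\mu^{-1/2}\sum\alpha_k\tau_k^3e^{-\tau_k^2s^2}$ with bounded $\tau_k$. Likewise $|G|+|\partial G|+|\partial^2G|\le\Lambda\mu^{1/4}$. For fixed $m$, $V$ equals $s+V_\infty+{\rm const}/s$ up to Gaussian tails.

In the color space we use the states $|\bar33\rangle$ and $|6\bar6\rangle$. With $A=V_{13}+V_{24}$, $B=V_{14}+V_{23}$ and $D=V_{12}+V_{34}$, the central interaction is
\begin{equation}\label{color}
\begin{pmatrix}\frac12D+\frac14(A+B)&\frac{3}{4\sqrt2}(A-B)\\[3pt] \frac{3}{4\sqrt2}(A-B)&-\frac14D+\frac58(A+B)\end{pmatrix}.
\end{equation}
This matrix is nonnegative. The functions $s$ and $-1/s$ are conditionally negative definite, and smearing preserves this property. Thus $\sum_{i,j}\bar x_ix_jV(r_{ij})\le0$ whenever $\sum x_i=0$. The claim follows because Eq.~\eqref{color} equals $-\frac38\sum_{i,j}\bm F_i\cdot\bm F_jV(r_{ij})$ and $\sum\bm F_i$ annihilates color singlets.

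The Jacobi coordinates are $\bm u=\bm r_1-\bm r_2$, $\bm u'=\bm r_3-\bm r_4$ and $\bm r=(\bm r_1+\bm r_2-\bm r_3-\bm r_4)/2$. With $\bm d_\pm=(\bm u\pm\bm u')/2$, the separations in $A$ are $\bm r\pm\bm d_-$ and those in $B$ are $\bm r\pm\bm d_+$. Then
\begin{equation}
H=T+U,\qquad T=\tfrac12\bm P^2+\bm p_u^2+\bm p_{u'}^2,
\end{equation}
where $U$ is Eq.~\eqref{color} plus the bounded spin--spin term. In particular $U$ is bounded below and has a bounded gradient. Both Hamiltonians are taken as Friedrichs extensions.

Let $\varphi(u)\varphi(u')$ be the ground state, with energy $\kappa$, of the two isolated spin-1 diquarks,
\begin{equation}
K=\bm p_u^2+\bm p_{u'}^2+\tfrac12[V_d(u)+V_d(u')],\qquad V_d=V+\tfrac14V_s .
\end{equation}
By the usual Agmon estimate~\cite{Agmon}, $\kappa$ and each moment of $\varphi$ and of its gradient are bounded uniformly in $m$. Averaging over this state gives the folded potential $V_f(r)=\langle V(|\bm r+\bm d_-|)\rangle$. Its normalized $S$-wave levels are
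\begin{equation}
(\tfrac12\bm P^2+V_f)\psi_n=e_n\psi_n,\qquad \psi_n=\frac{y_n(r)}{\sqrt{4\pi}\,r},\qquad v_n=\sqrt{2e_n}.
\end{equation}
The radial excitations to be studied are
\begin{equation}\label{state}
\Psi_n=\psi_n(\bm r)\,\Omega,\qquad \Omega=\varphi(u)\varphi(u')\,|\bar33\rangle\,\chi_J^{11},\qquad E_n=\kappa+e_n,
\end{equation}
where $\chi_J^{11}$ couples the two diquark spins to $J=0,1,2$. These states obey the Pauli principle, have $J^{PC}=0^{++},1^{+-},2^{++}$, and belong to the model space of Ref.~\cite{LCD}. We let them evolve with the complete Hamiltonian. The classical period of the relative motion is of order $v_n$.

\section{Results and discussions}\label{results}

The first result shows that the levels are narrow.

\medskip\noindent{\bf Result 1.} {\it There are constants $C$ and $n_0$, independent of $m$ and $J$, such that for $n\ge n_0$
\begin{equation}\label{spacing}
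n/C\le v_n^3\le Cn,\qquad E_{n+1}-E_n\ge\frac1{Cv_n}.
\end{equation}
Let $\Pi_\delta$ be the spectral projector of $H_{\rm R}$ on $|H_{\rm R}-E_n|>\delta$. For all $t$ and all $\delta>0$,
\begin{equation}\label{narrow}
\big\|e^{-iH_{\rm R}t}\Psi_n-e^{-iE_nt}\Psi_n\big\|\le C\epsilon_n\Big(1+\frac{|t|}{v_n}\Big),\qquad
\|\Pi_\delta\Psi_n\|\le C\epsilon_n\Big(1+\frac1{v_n\delta}\Big),
\end{equation}
where
\begin{equation}
\epsilon_n=\frac{\ln n}{n^{1/3}}+\frac{n^{5/3}}{\mu}.
\end{equation}
The same bounds hold for $H$ with $\epsilon_n=n^{-1/3}\ln n$.}

\medskip
When $\epsilon_n$ is small, the state lives for at least of order $1/\epsilon_n$ periods. Taking $\delta=\epsilon_n^{1/2}/v_n$ shows that all but $O(\epsilon_n)$ of its spectral weight lies in a window much narrower than the level spacing. For $H_{\rm R}$ this happens when $1\ll n\ll(m^2/b)^{2/5}$, and for $H$ it happens for all large $n$.

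The second result gives the masses and the decay rates. Equations~\eqref{mass} and \eqref{width} are in physical units.

\medskip\noindent{\bf Result 2.} {\it Fix $m$, use $H$, and let $n\to\infty$. The mass corresponding to $E_n$ is
\begin{equation}\label{mass}
M_n=2M_d+c_0+\Big(\frac{b^2}{2m}\Big)^{1/3}z_n+O\Big(\frac{\ln n}{n^{2/3}}\Big).
\end{equation}
Here $-z_n$ is the $n$th zero of the Airy function, and $M_d$ is the lowest eigenvalue of $2m+p^2/m+V_d/2$ with the unsubtracted potential. For any times with $t\ge1$ and $t/v_n\to0$,
\begin{equation}\label{golden}
1-\big|\langle\Psi_n,e^{-iHt}\Psi_n\rangle\big|^2=\Gamma_nt\,[1+o(1)],
\end{equation}
where, for each $J$ and with averages taken in the diquark ground state,
\begin{equation}\label{width}
\Gamma_n=\frac{mb^2}{54\pi}\left[\frac{\langle u^4\rangle}{15}+\frac{\langle u^2\rangle^2}{144}\right]\frac{(\ln n)^2}{n}.
\end{equation}}

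In the proofs we drop the index $n$ and write $L=\ln v$. States are regarded as functions of $\bm r$ with values in the internal space of $\bm u$, $\bm u'$, color and spin. The operators $\nabla$ and $\Delta$ act on $\bm r$, $|\cdot|$ is the internal norm, and $\|\cdot\|$ is the full norm. Constants $C$ never depend on $n$, and they may depend on $m$ only in the proof of Result 2.

\subsection{Coupling and radial wave function}

Write $H=\frac12\bm P^2+V_f+K+W$, which defines $W(\bm r)$. Then
\begin{equation}
\xi\equiv(H-E)\Psi=\psi\,w,\qquad w(\bm r)=W(\bm r)\Omega .
\end{equation}
From Eq.~\eqref{pot},
\begin{equation}\label{second}
|V(\bm r+\bm d)+V(\bm r-\bm d)-2V(\bm r)|+|\nabla V(\bm r+\bm d)-\nabla V(\bm r)|\le C\,\frac{(1+d)^2}{1+r}.
\end{equation}
This follows from the bound on $\partial^2V$ when $r\ge1$ and $d\le r/2$, and from the bound on $V'$ otherwise. Together with Eq.~\eqref{color} and the decay of $V_s$, it gives
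\begin{equation}\label{w}
|w|+|\nabla w|+|V_f-V|+|V_f'-V'|\le\frac{C}{1+r}.
\end{equation}
In particular $V_f$ lies between two linear potentials, and the min--max principle gives the first part of Eq.~\eqref{spacing}.

The radial equation implies
\begin{equation}\label{energy}
\tfrac12y'(r)^2+[e-V_f(r)]\,y(r)^2=\int_r^\infty V_f'\,y^2\,dr\le\Lambda .
\end{equation}
Hence $|y'|+v|y|\le C$ for $r\le v^2/C$, and there also $|y|/r\le C$. Combining this with $\|\psi\|=1$ and $\|\nabla\psi\|\le v$, we have for every $\rho$
\begin{equation}\label{local}
\int_{r\le\rho}\big(v^2|\psi|^2+|\nabla\psi|^2\big)\,d^3r\le C\min(\rho,v^2).
\end{equation}

For the spacing, choose a normalized real combination $\bar y=x_1y_n+x_2y_{n+1}$ with $\bar y'(0)=0$. Multiplying $-\frac12\bar y''+(V_f-e_n)\bar y=x_2(e_{n+1}-e_n)y_{n+1}$ by $2\bar y'$ and integrating gives
\begin{equation}
\int V_f'\,\bar y^2\,dr\le2(e_{n+1}-e_n)\|\bar y'\|\le Cv\,(e_{n+1}-e_n).
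\end{equation}
By Eq.~\eqref{w}, $V_f'\ge1/(2\Lambda)$ outside a fixed interval. By Eq.~\eqref{local}, that interval carries only $O(v^{-2})$ of the norm. The left side is therefore bounded below, and Eq.~\eqref{spacing} is proved.

Equation~\eqref{local} also gives $\|\xi\|\le C/v$. This is of the order of the spacing, so the energy variance bound alone does not show that the state is narrow. We must also use the rapid oscillation of $\xi$.

\subsection{A bound on the full resolvent}

Let $\cR=(H-E-i\eta)^{-1}$, and define the norm $[\,\cdot\,]$ by
\begin{equation}
[f]^2=\eta\|\cR f\|^2={\rm Im}\langle f,\cR f\rangle .
\end{equation}
Divide space into the shells ${\cal D}_0=\{r\le1\}$ and ${\cal D}_j=\{2^{j-1}<r\le2^j\}$, and put $N(f)=\sum_j2^{j/2}\|f\|_{{\cal D}_j}$. For a function with a given decomposition $f=v^{-1}\nabla\cdot\bm q+f_0$, define
\begin{equation}
\cY(f)=v^{-1/2}[N(f)+N(\bm q)]+v^{1/2}\|f_0\| .
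\end{equation}

\noindent{\bf Lemma.} {\it For $v^{-1}\le\eta\le v$,
\begin{equation}\label{lemma}
|\langle f,\cR g\rangle|\le C\,\cY(f)\,\cY(g),\qquad\text{and hence}\qquad [g]\le C\,\cY(g).
\end{equation}}

{\it Proof.} Put $\Phi=\cR g$ and $\Sigma=|\langle g,\Phi\rangle|$. Pair $(H-E-i\eta)\Phi=g$ with $\Phi$. The imaginary and real parts, with $U\ge-C$, give
\begin{equation}\label{apriori}
\eta\|\Phi\|^2\le\Sigma,\qquad \|\nabla\Phi\|^2\le(v^2+C)\|\Phi\|^2+2\Sigma .
\end{equation}
Let $a(x)$ be smooth and nondecreasing, with $a=x/2$ for $x\le1$ and $a=1$ for $x\ge2$. For $\rho\ge1$ set $\bm a=a(r/\rho)\hat{\bm r}$ and $\cA=\frac12(\bm a\cdot\bm P+\bm P\cdot\bm a)$. Then
\begin{equation}
i[H,\cA]=P_k(\partial_ka_l)P_l-\tfrac14\Delta(\nabla\cdot\bm a)-\bm a\cdot\nabla U .
\end{equation}
The matrix $\partial_ka_l$ is nonnegative and equals $\delta_{kl}/2\rho$ for $r\le\rho$. The last two terms are bounded, in every color channel and however far the quarks separate. For any real $v_0$, the equation for $\Phi$ gives
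\begin{equation}
\langle\Phi,i[H,\cA]\Phi\rangle=2\eta\langle\Phi,(\cA-v_0)\Phi\rangle-2\,{\rm Im}\langle g,(\cA-v_0)\Phi\rangle .
\end{equation}
This identity extends from smooth compactly supported functions, which form a core of $H$. Therefore
\begin{equation}\label{mor}
\frac1{2\rho}\int_{r\le\rho}|\nabla\Phi|^2d^3r\le C\|\Phi\|^2+2\eta\langle\Phi,(\cA-v_0)\Phi\rangle+2|\langle g,(\cA-v_0)\Phi\rangle| .
\end{equation}

Let $X_\rho^2$ be the supremum of $\rho'^{-1}\int_{r\le\rho'}|\nabla\Phi|^2d^3r$ over $1\le\rho'\le\rho$, and let $X=X_\infty$. Take $v_0=0$. By Eq.~\eqref{apriori}, $\|\Phi\|^2\le v\Sigma$ and $\eta\|\Phi\|\|\nabla\Phi\|\le Cv\Sigma$. Summing over shells gives $|\langle g,\cA\Phi\rangle|\le N(g)(X+C\|\Phi\|)$. Thus Eq.~\eqref{mor} yields $X\le C[(v\Sigma)^{1/2}+N(g)]$. An integration by parts now shows that
\begin{equation}\label{pair}
|\langle f,\Phi\rangle|\le v^{-1}N(\bm q)\,X+\|f_0\|\|\Phi\|\le C\,\cY(f)\,[\Sigma^{1/2}+\cY(g)].
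\end{equation}
Choosing $f=g$ gives $\Sigma\le C\cY(g)^2$, and Eq.~\eqref{lemma} follows. \hfill$\square$

\medskip
The decompositions we need come from the identity, valid for any scalar $\Xi(\bm r)$,
\begin{equation}\label{split}
\Xi h=-v^{-2}\nabla\cdot(h\nabla\Xi)+v^{-2}\big[\nabla h\cdot\nabla\Xi+h(\Delta+v^2)\Xi\big].
\end{equation}
Take $\Xi=\psi$, so that $(\Delta+v^2)\psi=2V_f\psi$, and suppose $|h|+|\nabla h|\le C/(1+r)$. Then Eq.~\eqref{local} gives
\begin{equation}\label{psih}
\|f_0\|\le Cv^{-2},\qquad \cY(\psi h)\le Cv^{-3/2}\Big(1+\sum_{2^j\le v^2}2^j\sup_{{\cal D}_j}|h|\Big).
\end{equation}
In particular $\cY(\xi)\le C\cY_0$, where $\cY_0=Lv^{-3/2}$.

\subsection{Proof of Result 1}

Choose $\eta=1/v$. The Lemma gives
\begin{equation}
\Big\|\frac{H-E}{H-E-i\eta}\,\Psi\Big\|=\|\cR\xi\|\le\frac{CL}{v}.
\end{equation}
Let $\tilde\Psi$ be the projection of $\Psi$ on $|H-E|\le\eta$. By the spectral theorem,
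\begin{equation}\label{quasi}
\|\Psi-\tilde\Psi\|\le C\epsilon,\qquad \|(H-E)\tilde\Psi\|\le C\epsilon/v,
\end{equation}
with $\epsilon=L/v$. Duhamel's formula and Chebyshev's inequality, applied to $\tilde\Psi$, give Eq.~\eqref{narrow} for $H$.

To pass to $H_{\rm R}$ we need bounds on the kinetic energy of $\tilde\Psi$. Since $U\ge-C$ and its gradient is bounded, an integration by parts gives $2\,{\rm Re}\langle T\Phi,U\Phi\rangle\ge-C\langle\Phi,(T+1)\Phi\rangle$ for any $\Phi$. Expanding $\|H\Phi\|^2$, we obtain, for a suitable constant $C_1$,
\begin{equation}
\|T\Phi\|+\|U\Phi\|\le C\|(H+C_1)\Phi\| .
\end{equation}
By Eq.~\eqref{pot} and Hardy's inequality, $\|[U,T]\Phi\|\le C\|(T+1)\Phi\|$. Applying the last display to $T\Phi$ then gives $\|T^2\Phi\|\le C\|(H+C_1)^2\Phi\|$. Hence $\tilde\Psi$ lies in the domain of $H_{\rm R}$, with $\|T\tilde\Psi\|\le Cv^2$ and $\|T^2\tilde\Psi\|\le Cv^4$.

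The two kinetic energies differ by at most $T^2/2\mu$. Since $p_{ij}^2\le T$, the momentum-dependent factors are bounded and differ from one by at most $CT/\mu$. With the bounds on $G$ and $V_s$, this gives
\begin{equation}
v\,\|(H_{\rm R}-H)\tilde\Psi\|\le C\Big(\frac{v^5}{\mu}+\frac{v^3}{\mu^{3/4}}\Big)\le C\Big(\frac{v^5}{\mu}+\frac1{v^3}\Big),
\end{equation}
where the last step is Young's inequality. Thus Eq.~\eqref{quasi} holds for $H_{\rm R}$ with $\epsilon=L/v+v^5/\mu$, and Result 1 follows. \hfill$\square$

\subsection{Proof of Result 2}

For fixed $m$, $V_f=r+V_\infty+O(1/(1+r))$. Interpolate linearly between $r+V_\infty$ and $V_f$. Equation~\eqref{local} holds along the whole path, so by the Hellmann--Feynman theorem $e_n$ moves by at most $C\int y^2dr/(1+r)\le CL/v^2$. This proves Eq.~\eqref{mass}. It also shows that $v^3\sim3\pi n$ and $L\sim\frac13\ln n$.

For the rate, the main task is to show that
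\begin{equation}\label{target}
[\xi]^2=\tfrac12\Gamma_n[1+o(1)]\qquad\text{whenever $\eta$ is bounded and $v\eta\to\infty$.}
\end{equation}
Terms whose norm $[\,\cdot\,]$ is $o(\cY_0)$ may be dropped from $\xi$.

{\it Step 1: the tail of the coupling.} For $r\ge1$, the second difference in Eq.~\eqref{second} equals $d_\perp^2/r+O((1+d)^3/r^2)$, where $\perp$ refers to the direction $\hat{\bm r}$. Hence $w=\zeta/r+O(r^{-2})$, with $\zeta=\zeta_3+\zeta_6$ and
\begin{equation}
\zeta_3=\tfrac18\big(u_\perp^2+u_\perp'^2-\tfrac43\langle u^2\rangle\big)\,\Omega,\qquad
\zeta_6=-\tfrac{3}{4\sqrt2}\,\bm u_\perp\cdot\bm u'_\perp\,\varphi(u)\varphi(u')\,|6\bar6\rangle\chi_J^{11}.
\end{equation}
The angular averages $\langle u_\perp^2\rangle=\frac23\langle u^2\rangle$, $\langle u_\perp^4\rangle=\frac8{15}\langle u^4\rangle$ and $\langle(\bm u_\perp\cdot\bm u'_\perp)^2\rangle=\frac29\langle u^2\rangle^2$ give
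\begin{equation}\label{norms}
|\zeta_3|^2=\frac{\langle u^4\rangle}{60}-\frac{\langle u^2\rangle^2}{72},\qquad |\zeta_6|^2=\frac{\langle u^2\rangle^2}{16}.
\end{equation}

{\it Step 2: removal of large distances.} Put $\rho=v/L$. Choose smooth cutoffs whose $k$th derivatives are $O(r^{-k})$ as follows:
\begin{itemize}
\item $\theta_1$ is supported in $[1,\rho]$ and equals one on $[2,\rho/2]$;
\item $\theta_2$ equals one for $r\le2\rho$ and vanishes for $r\ge3\rho$;
\item $\theta_3$ vanishes for $r\le v$ and equals one for $r\ge2v$.
\end{itemize}
By Eq.~\eqref{psih}, the function $\xi-\psi(\theta_1+\theta_3)\zeta/r$ has $\cY\le Cv^{-3/2}\ln L$, so it can be dropped.

The term with $\theta_3$ is off resonance. Since $\zeta_3$ is orthogonal to $\Omega$ and $K$ has a gap, $\tilde\zeta=(K-\kappa)^{-1}\zeta_3$ exists. It has finite moments by the same Agmon estimate. Equations~\eqref{color} and \eqref{second} give $W\tilde\zeta=O(1/r)$ and $W\zeta_6=\frac32r\zeta_6+O(1)$. For $h=\theta_3(\tilde\zeta/r+2\zeta_6/3r^2)$ we therefore have
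\begin{equation}
(H-E)\psi h=\psi\theta_3\frac{\zeta}{r}-\nabla\cdot(\psi\nabla h)+O\Big(\frac{|\psi|}{r^2}\Big).
\end{equation}
The last two terms are supported in $r\ge v$, and together they have $\cY\le Cv^{-3/2}$ by Eq.~\eqref{local}. The left side has norm $[\,\cdot\,]$ at most $\eta^{1/2}\|\psi h\|\le Cv^{-3/2}$. Thus $\xi$ can be replaced by $f=\psi\theta_1\zeta/r$.

{\it Step 3: the outgoing wave.} Expand $\zeta=\sqrt{4\pi}\sum_\alpha Y_\alpha(\hat{\bm r})\zeta_\alpha$, where $\alpha$ labels the color state and a real spherical harmonic with $\ell=0$ or $2$. The sum of $|\zeta_\alpha|^2$ in each color state is given by Eq.~\eqref{norms}. For each $\alpha$ we solve, on $0<r\le3\rho$,
\begin{equation}\label{radial}
-\tfrac12Z''+(Q-e)Z=\theta_1\frac yr,\qquad Q=\lambda\max(r-1,0)+\frac{\ell(\ell+1)}{2r^2},
\end{equation}
with $\lambda=1$ for $|\bar33\rangle$ and $\lambda=5/2$ for $|6\bar6\rangle$.

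Let $k=(v^2-2Q)^{1/2}$ for $r\ge1$. For a homogeneous solution, $D_\pm=Z'\pm ikZ$ obey $D_\pm'=\pm ikD_\pm\pm ik'Z$, and $|k'|\le C/v$. Hence $D_\pm e^{\mp i\int k}$ change on $[1,3\rho]$ by at most $C\rho v^{-2}\max|D_\pm|$. Moreover $\int_1^rk=\phi_\lambda(r)-v+O(1/L)$, with $\phi_\lambda=vr-\lambda r^2/2v$.

Let $J^0$ be the regular solution, equal to $vr\,j_\ell(vr)$ for $r\le1$. Let $J^+$ be the solution with $J^+=1$ and $J^{+\prime}=ik$ at $r=2\rho$. On $[1,3\rho]$ it follows that
\begin{equation}\label{J}
J^0=\pm\sin\phi_\lambda+O(1/L),\qquad |J^+|=1+O(1/v),\qquad J^{+\prime}=ivJ^++O(1).
\end{equation}
Their Wronskian ${\cal W}=J^{0\prime}J^+-J^0J^{+\prime}$ has modulus $v[1+o(1)]$. The same argument applies to $y$, with $Q=V_f$ and starting at $r=0$. Equation~\eqref{energy} gives $y'(0)^2=2+O(L/v^2)$, so
\begin{equation}
y=\frac{\sqrt2}{v}\,[\sin\phi_1+O(1/L)].
\end{equation}

We solve Eq.~\eqref{radial} with the Green function $2J^0(r_<)J^+(r_>)/{\cal W}$. Then $|Z|\le CL/v^2$, and $|Z'|+|Z|/r\le CL/v$. For $r\ge\rho$ we have $Z=2IJ^+/{\cal W}$, where
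\begin{equation}
I=\int J^0\theta_1y\,\frac{dr}r=\pm\frac1{\sqrt2\,v}\left[\int_1^\rho\cos\frac{(\lambda-1)r^2}{2v}\,\frac{dr}r+O(1)\right].
\end{equation}
The bracket is $L[1+o(1)]$ for $\lambda=1$. For $\lambda=5/2$ the oscillation cuts the integral off at $r\sim v^{1/2}$, and the bracket is $\frac12L[1+o(1)]$. By Eq.~\eqref{radial},
\begin{equation}
{\rm Im}\int\theta_1yZ\,\frac{dr}r=\tfrac12{\rm Im}(\bar ZZ')\big|_{r=2\rho}=\frac{2I^2}{v}[1+o(1)].
\end{equation}
Define $\Xi_\alpha=Z_\alpha Y_\alpha/r$ and $\Phi_0=\sum_\alpha\Xi_\alpha\zeta_\alpha$. Using Eq.~\eqref{norms} and $L^2/v^3\sim(\ln n)^2/27\pi n$, we find
\begin{equation}\label{main}
{\rm Im}\langle f,\Phi_0\rangle=\frac{L^2}{v^3}\Big(|\zeta_3|^2+\tfrac14|\zeta_6|^2\Big)[1+o(1)]=\tfrac12\Gamma_n[1+o(1)].
\end{equation}

{\it Step 4: comparison with the full resolvent.} Direct substitution gives
\begin{equation}
(H-E-i\eta)\,\theta_2\Phi_0=f+f_1-g,
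\end{equation}
where $g=\nabla\theta_2\cdot\nabla\Phi_0+\frac12\Phi_0\Delta\theta_2$ and $f_1=\sum_\alpha\Xi_\alpha h_\alpha$, with
\begin{equation}
h_\alpha=\theta_2\big[K-\kappa+W+V_f-\lambda\max(r-1,0)-i\eta\big]\zeta_\alpha .
\end{equation}
Thus $\langle f,\cR f\rangle=\langle f,\Phi_0\rangle-\langle f,\cR f_1\rangle+\langle f,\cR g\rangle$. We show that the last two terms are $o(\cY_0^2)$.

The linear growth cancels in $h_\alpha$, so $h_\alpha$ and $\nabla h_\alpha$ are bounded. Apply Eq.~\eqref{split} to $f_1$, using Eq.~\eqref{radial} and the bounds on $Z$. Both $N$ terms are $O(\rho L/v^2)=O(1/v)$, and the remainder has norm $O(v^{-2})$. Hence $\cY(f_1)\le C\cY_0/L$, and the Lemma gives $|\langle f,\cR f_1\rangle|\le C\cY_0^2/L$.

For the other term we show that the outgoing wave does not come back within the time $1/\eta$. Writing $g=\nabla\cdot(\Phi_0\nabla\theta_2)-\frac12\Phi_0\Delta\theta_2$ gives $\cY(g)\le C\cY_0$. For $\Phi=\cR g$ we therefore have $\Sigma\le C\cY_0^2$ and $\|\Phi\|\le C\cY_0\eta^{-1/2}$. We now use Eq.~\eqref{mor} with $v_0=v$ and any radius $\rho'\le\rho$. By Eq.~\eqref{apriori},
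\begin{equation}
\langle\Phi,(\cA-v)\Phi\rangle\le\frac{\|\nabla\Phi\|^2-v^2\|\Phi\|^2}{2v}\le\frac{C\|\Phi\|^2+\Sigma}{v}.
\end{equation}
On the support of $g$, $\cA$ acts on reduced radial functions as $-i\partial_r$. The reduced radial functions of $g$ are $\theta_2'Z'+\frac12\theta_2''Z$. There $Z'=[iv+O(1)]Z$ by Eq.~\eqref{J}, and $Z''=-[v^2+O(\rho)]Z$. The terms of order $v^2Z$ cancel in $(\cA-v)g$, leaving
\begin{equation}
\|(\cA-v)g\|\le C\rho^{1/2}\,\frac v\rho\,\frac L{v^2}=CL^{1/2}\cY_0 .
\end{equation}
Equation~\eqref{mor} now gives $X_\rho^2\le C\cY_0^2[\eta^{-1}+(L/\eta)^{1/2}]=o(v\cY_0^2)$. The field $\bm q$ of $f$ is supported in $r\le\rho$, so $X$ may be replaced by $X_\rho$ in the first inequality of Eq.~\eqref{pair}. With Eq.~\eqref{psih}, this yields $|\langle f,\cR g\rangle|=o(\cY_0^2)$. Together with Eq.~\eqref{main}, this proves Eq.~\eqref{target}.

{\it Step 5: time dependence.} Let $\nu(d\omega)$ be the spectral measure of $H-E$ in the vector $\xi$, and let $\tilde\nu$ be the image of $t\nu/\Gamma_n$ under $x=|\omega|t$. Equation~\eqref{target} with $\eta=\gamma/t$ states that
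\begin{equation}
\int\frac{\gamma\,d\tilde\nu}{x^2+\gamma^2}\to\frac12\qquad\text{for every }\gamma>0,
\end{equation}
which is the value for the measure $dx/\pi$ on the half line. The functions $(1+x^2)/(x^2+\gamma^2)$ span a dense subspace of $C[0,\infty]$, since their derivatives in $\gamma^2$ at $\gamma=1$ give all powers of $1/(1+x^2)$. Hence $d\tilde\nu/(1+x^2)$ converges weakly to $dx/\pi(1+x^2)$, which has no mass at infinity. For $\Theta(t)=e^{-i(H-E)t}\Psi-\Psi$ it follows that
\begin{equation}
\frac{\|\Theta(t)\|^2}{\Gamma_nt}=\int\frac{4\sin^2(x/2)}{x^2}\,d\tilde\nu\to1 .
\end{equation}
The same representation gives $\|\Theta(t')\|^2\le C\Gamma_nt$ for $0\le t'\le t$.

The left side of Eq.~\eqref{golden} equals $\|\Theta\|^2-|\langle\Psi,\Theta\rangle|^2$. The time derivative of $\langle\Psi,\Theta\rangle$ is $-i\langle\xi,\Psi+\Theta\rangle$. By the definition of $V_f$, only the short-range spin term contributes to $\langle\xi,\Psi\rangle$, which is therefore $O(v^{-2})$. With $\|\xi\|\le C/v$ we obtain
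\begin{equation}
|\langle\Psi,\Theta(t)\rangle|^2\le C\Big(\frac{t^2}{v^4}+\frac{t^2}{v^2}\,\Gamma_nt\Big)=o(\Gamma_nt).
\end{equation}
This proves Eq.~\eqref{golden}. Restoring the units supplies the factor $mb^2$ in Eq.~\eqref{width}. \hfill$\square$

\subsection{Physical interpretation and limitations}

Result 1 bounds the total loss from $\Psi_n$, so it covers $J/\psi J/\psi$, $J/\psi\,\psi(2S)$ and all other fall-apart channels at once. It supplies, at high excitation, the justification that the bound-state approximation of Ref.~\cite{LCD} lacks. It also shows that the strong triplet--sextet mixing found there for the lowest $0^{++}$ states dies out along this tower.

In Result 2, the rate falls as $(\ln n)^2/n$ while the spacing falls only as $n^{-1/3}$. The two terms in Eq.~\eqref{main} have different origins. The term $\zeta_3$ is the tidal excitation of one diquark by the other, and $\zeta_6$ is the change of color to $|6\bar6\rangle$. Both come from the confining potential, which is why the leading rate does not depend on $J$. Both vanish for pointlike diquarks. The second is also absent from a basis with only $S$ waves in $\bm u$ and $\bm u'$, because $A-B$ is odd in each of these vectors.

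The results have four limitations.
\begin{enumerate}
\item They are asymptotic, and we have not evaluated the constants. For charm and bottom, $\mu\simeq6$ and $27$, so the relativized window is not parametrically wide. The decrease of $\Gamma_n$ has the same sign as the CMS trend, but Eq.~\eqref{width} is not a prediction for $n\le4$.
\item We prove spectral concentration, and not the existence of a pole on an unphysical sheet. The rate $\Gamma_n$ is established for times short compared with one period, and it includes transitions to other compact configurations. Identifying it with a pole width would require control of the returning amplitude over many periods.
\item The proofs use the smeared potentials of the relativized model. They do not cover an unsmeared Coulomb singularity.
\item As in Ref.~\cite{LCD}, annihilation, light-pair creation, and spin--orbit and tensor forces are omitted. Pair creation should matter for charm above the $\Xi_{cc}\bar\Xi_{cc}$ threshold.
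\end{enumerate}

\section{Summary}

We have studied the $S$-wave radial excitations of $QQ\bar Q\bar Q$ with complete color, spin and spatial dynamics. In the extended relativized quark model, the diquark--antidiquark levels with $1\ll n\ll(m^2/b)^{2/5}$ are much narrower than their spacing, although the fall-apart channels are open. The number of such levels grows without bound with the quark mass. With nonrelativistic kinematics there are infinitely many of them for each of $J^{PC}=0^{++}$, $1^{+-}$ and $2^{++}$, with masses and initial decay rates given by Eqs.~\eqref{mass} and \eqref{width}. Complex-scaling calculations extended to higher energies could determine the value of $n$ at which this behavior sets in.

\end{document}
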